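\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xcolor,tcolorbox,hyperref}
\definecolor{myblue}{rgb}{0.2,0.2,0.7}
\hypersetup{colorlinks=true,allcolors=myblue}
\newtcolorbox{resultbox}[1]{colframe=myblue,title={#1}}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\sB}{\mathsf B}
\newcommand{\sF}{\mathsf F}
\newcommand{\sS}{\mathsf S}
\newcommand{\bW}{\mathbb W}
\newcommand{\bY}{\mathbb Y}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\title{Spectral Dynamics Beyond Finite Rank: Outlier Escape,\\
Bulk Deformation, and a Speed Limit for the BBP Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

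\begin{document}
\maketitle

\begin{abstract}
We study the singular values of a Gaussian weight matrix after training has added $S$ spikes that were computed from the matrix itself. Lauditi, Pehlevan and Bordelon derived an outlier equation for this problem from a path integral, with $S$ fixed and width $N\to\infty$. We prove a finite-width law in which $S$ may grow. It covers every procedure that accesses the matrix through forward and backward passes, with no assumption on the data, activation or learning rate. From the overlaps of these passes it locates all outliers, with multiplicity and uniformly through the BBP transition, to accuracy $\sqrt{(S+\log N)/N}$. The range $S=o(N)$ of this law is optimal, and at fixed $S$ it reduces to the earlier equation. As a consequence we obtain a sharp speed limit: after $m$ rounds of passes, an update to a square matrix can create an outlier only if its norm exceeds $4\sin^2\frac{\pi}{4m+2}$. We then go past this range in two ways. When $S$ is proportional to $N$, two scalar equations give the deformed bulk, its edges and its outliers, for nonlinear networks trained for many steps. When the passes are noisy, $S$ may exceed $N$ and is replaced by an effective rank.
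\end{abstract}

\section{Introduction}

The singular values of a weight matrix give a compact record of what a network has learned. A random initial matrix follows the Marchenko--Pastur (MP) law \cite{mp}. Gradient updates add structured directions, and a sufficiently strong direction produces a singular value outside the bulk through a \textbf{BBP transition} \cite{bbp}. Under mean-field/$\mu$P scaling the updates remain comparable to the initial matrix at every width \cite{yanghu,bp22}, so this transition is relevant to arbitrarily wide networks.

These updates are built from passes through the same matrix that they perturb, so the theory of independent spikes does not apply. Lauditi, Pehlevan and Bordelon \cite{lpb} addressed this with a two-level dynamical mean field theory (DMFT). Its first level gives correlation and response functions of the features. Its second level turns them into a $4S\times4S$ determinant whose zeros are the outliers. The derivation is a saddle point calculation, in which the number of spikes $S$ stays fixed as the width $N$ diverges and the features depend elementwise on the passes. For SGD, however, $S$ is the batch size times the number of steps, and is rarely a small constant. For updates of rank proportional to $N$, the theory in \cite{lpb} covers one step of a linear network.

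\paragraph{BBP Beyond Finite Rank?} We show that the second level does not need the first. For growing $S$ the features may be chaotic and their overlaps need not concentrate. The spectrum is nevertheless a fixed function of those overlaps, up to a small error. Only causality is needed: each pass is chosen using the results of earlier ones. Causality makes the response matrix nilpotent and almost determines the Gram matrices of the passes, which leads to a factorized outlier equation.

Our main contributions are:
\begin{itemize}
\item We prove an outlier law for any causal procedure with $S=o(N)$ spikes (Result 1). Its error does not depend on the size of the update, the conditioning of the feature kernels, or the distance to the BBP threshold. It counts the outliers and also covers those below the bulk.
\item We find the largest outlier that an update of given norm can produce in $m$ rounds, and hence the exact smallest norm that produces one (Result 2).
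\item For $S$ proportional to $N$, we give equations for the whole spectrum at any depth, activation and number of steps (Result 3).
\item For noisy passes, we prove a bulk-plus-outlier law with no restriction on $S$ (Result 4).
\end{itemize}

\subsection{Related Works}

\paragraph{Spiked Random Matrices} Outliers of finite-rank spikes that are independent of the noise are classical \cite{bbp,bs,bgn}. Independent spikes of growing rank are treated in \cite{huang,bcsv}, and the scale $\sqrt{S/N}$ already appears in \cite{bcsv} for the top eigenvalue. Result 3 comes from applying the concentration inequalities of \cite{bbv,bcsv} to the conditional law of the trained matrix.

\paragraph{Weight Spectra During Training} The closest work is \cite{lpb}. Other recent analyses concern two gradient steps in a two-layer network \cite{moniri}, solvable teacher--student dynamics \cite{park}, and two-layer linear networks in high dimension \cite{martin}. They give explicit predictions for particular models. We ask for the map from passes to spectrum that all models share.

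\paragraph{Gaussian Conditioning} Conditioning a Gaussian matrix on earlier products goes back to \cite{bolthausen,bm}, and \cite{liwei,reeves} use it to describe the iterates of algorithms at finite size. It has also been applied to spectra after a fixed number of iterations. Celentano \cite{celentano} obtains a one-sided bound, using the fact that the Gaussian parts of the answers are nearly isometric to the queries. Montanari and Wang \cite{mw} locate Hessian outliers along gradient descent. Our Lemma 1 builds on these ideas.

\paragraph{Jacobi Models and Query Complexity} We use the tridiagonalization of Gaussian matrices \cite{de} in the block form of \cite{bv}, together with IMS localization \cite{simon}. A ladder operator similar to ours describes infinitely wide linear networks \cite{chizat}. Lower bounds for adaptive matrix--vector algorithms appear in \cite{ser,chewi}, and the scale $m^{-2}$ in Result 2 is familiar from the Lanczos method \cite{kw}. For its exact constant we borrow the dilation of a nilpotent contraction used in \cite{hh}.

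\section{Results}

We begin with the general law and turn to networks in Section \ref{sec:networks}.

\subsection{Singular Values of Random Matrices with Many Coupled Spikes}

Let $N_1\ge N_0$, $\alpha=N_1/N_0$, $N=\sqrt{N_0N_1}$ and $\nu_i=N_i/N$, so that $\nu_0\nu_1=1$. The initial matrix $X\in\R^{N_1\times N_0}$ has i.i.d.\ Gaussian entries with mean zero and variance $1/N$. Other scales and shapes follow by rescaling and transposing. The MP bulk of singular values is $[s_-,s_+]$, with $s_\pm=\sqrt{\nu_1}\pm\sqrt{\nu_0}$. We write $s_k(W)$ for the $k$th largest singular value of $W$ and $s_{(k)}(W)$ for the $k$th smallest. Norms of matrices are operator norms unless marked otherwise. The constant $c$, and the constants in $O(\cdot)$, depend only on $\alpha$. For a failure probability $\delta\in(0,\frac12)$, set
\begin{equation}
\epsilon=\sqrt{\frac{S+\log(N/\delta)}{N}} .
\end{equation}

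\paragraph{Causal Schemes} A \emph{causal scheme} runs for $m$ rounds. In each round it chooses a prescribed number of queries $\phi\in\R^{N_0}$ and $g\in\R^{N_1}$, and receives the forward and backward passes $\chi=X\phi$ and $\xi=X^\top g$. The queries are arbitrary measurable functions of earlier answers and of a seed independent of $X$. The seed and the answers form the \emph{transcript}. There are at most $S\le N_0$ queries of each kind.

Gram--Schmidt in time order turns the $\phi$'s into orthonormal columns $V=[v_1,\dots,v_S]$ and the $g$'s into $U=[u_1,\dots,u_S]$. If a query is redundant, or fewer than $S$ are made, we query arbitrary new directions instead. Adding any linear combination of spikes $g\phi^\top$ to $X$ gives
\begin{equation}\label{eq:W}
W=X+UKV^\top,\qquad K\in\R^{S\times S}.
\end{equation}

\paragraph{The Response Matrix} Split the overlaps by time order, as $U^\top XV=L+M+E$. The entry $u_i^\top Xv_j$ goes into $L$ if $u_i$ comes from an earlier round than $v_j$, into $M$ if it comes from a later round, and into $E$ if the rounds agree. The matrices $L$ and $M$ measure how much later queries reuse earlier answers.

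\begin{resultbox}{Lemma 1: Generic Structure of the Trained Matrix}
Complete $U$ and $V$ to orthonormal bases using the transcript. In these bases
\begin{equation}\label{eq:blocks}
W=\begin{pmatrix}A&\sB\\ \sF&Y\end{pmatrix},\qquad A=K+L+M+E,
\end{equation}
where $\sB$ and $\sF$ are determined by the transcript, and $Y$ is independent of it with i.i.d.\ Gaussian entries of variance $1/N$. If $\epsilon\le1/c$, then with probability at least $1-\delta$,
\begin{equation}\label{eq:gram}
\|E\|+\|\sB\sB^\top-(\nu_0I-LL^\top)\|+\|\sF^\top\sF-(\nu_1I-M^\top M)\|\le c\epsilon .
\end{equation}
\end{resultbox}

We collect the response and the update in two $2S\times2S$ matrices,
\begin{equation}
\cN=\begin{pmatrix}0&L\\M^\top&0\end{pmatrix},\qquad
\cK=\begin{pmatrix}0&K\\K^\top&0\end{pmatrix}.
\end{equation}
An entry of $\cN$ is nonzero only if its row comes from an earlier round than its column, so $\cN^m=0$. Define the \emph{dressed update}
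\begin{equation}\label{eq:dressed}
\cT(w)=(I-w\cN)^{-1}\,\cK\,(I-w\cN)^{-\top},\qquad 0<w\le1,
\end{equation}
with eigenvalues $\theta_1(w)\ge\theta_2(w)\ge\cdots$. At most $S$ of them are positive, and we put $\theta_k=0$ for $k>2S$.

For $s>0$ outside the bulk, let $d$ be the root of $s^2=\nu_0+\nu_1+d+1/d$ with $|d|<1$, and extend it by $d=1$ at $s_+$. The two MP resolvents are $m_1=(1+\nu_0d)/s$ and $m_0=(1+\nu_1d)/s$. We will use the matrix function
\begin{equation}\label{eq:pencil}
\Pi[A,\Sigma_1,\Sigma_0](s)=\begin{pmatrix}sI-m_0\Sigma_1&-A\\-A^\top&sI-m_1\Sigma_0\end{pmatrix},
\end{equation}
and we write $\Pi(s)$ for $\Pi[K+L+M,\ \nu_0I-LL^\top,\ \nu_1I-M^\top M](s)$.

\begin{resultbox}{Result 1: Outliers of Random Matrices with Many Coupled Spikes}
Consider any causal scheme with $\epsilon\le1/c$. With probability at least $1-\delta$, the following hold simultaneously for every $K$ and every $k\le N_0$.

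\medskip
\textbf{(a) Above the bulk.} Let $w_k$ be the smallest $w\in(0,1]$ with $w\,\theta_k(w)\ge1$, and let $w_k=1$ if there is none. Then
\begin{equation}\label{eq:main}
\big|\max(s_k(W),s_+)-\hat s_k\big|\le c\epsilon,\qquad
\hat s_k=\sqrt{\nu_0+\nu_1+w_k^2+w_k^{-2}} .
\end{equation}
Moreover, $\hat s_k>s_+$ if $\theta_k(1)>1$, and $s_k(W)\le s_++c\epsilon$ if $\theta_k(1)\le1$.

\medskip
\textbf{(b) Below the bulk.} Let $\alpha>1$. Let $\check s_k$ be the infimum of the $s\in(0,s_-)$ at which $\Pi(s)$ has at least $S+k$ positive eigenvalues, and let $\check s_k=s_-$ if there is none. Then
\begin{equation}
\big|\min(s_{(k)}(W),s_-)^2-\check s_k^{\,2}\big|\le c\epsilon .
\end{equation}

\textbf{(c) Stability.} If $K,L,M$ are replaced by approximations with error $\epsilon'\le1/c$ that keep $\cN$ nilpotent, then (a) and (b) hold with $\epsilon+\epsilon'$ in place of $\epsilon$.
\end{resultbox}

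Since $W-X$ has rank at most $S$, the singular value distribution functions of $W$ and $X$ differ by at most $S/N_0$. The bulk is therefore MP, and Result 1 completes the description of the spectrum for $S=o(N)$. Appendix \ref{app:classical} works out two classical examples, and Appendices \ref{app:cond}--\ref{app:roots} contain the proof.

\paragraph{Counting Outliers} Independent spikes have $\cN=0$, and a spike escapes when its strength exceeds one. Coupled spikes obey the same rule, with the eigenvalues of $\cT(1)$ as their strengths. Testing for escape thus takes one symmetric eigenproblem and no search over the spectral variable. Because the result is uniform in $K$, one event covers all the intermediate weights of a training run.

\paragraph{Recovering the Two-Level DMFT} By part (c), any theory that predicts $K,L,M$ also predicts the outliers, with no loss of accuracy beyond a constant. In Appendix \ref{app:dmft} we insert the DMFT values at fixed $S$ with invertible feature kernels. The equation $\det(I-w\cT(w))=0$ then becomes the determinant condition of \cite{lpb}.

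\paragraph{Optimality} Take one round and $K=\theta I$. As $\theta\to\infty$ we have $\hat s_k-\theta\to0$ for $k\le S$, while the numbers $s_k(W)-\theta$ tend to the eigenvalues of $(E+E^\top)/2$. This Gaussian matrix has norm of order $\sqrt{S/N}$. Hence the dependence on $S$ in \eqref{eq:main} cannot be improved, and the formula fails when $S$ is proportional to $N$.

\section{Wide Networks with Growing Batch Size and Training Time}\label{sec:networks}

Consider a fully connected network with $C$ outputs, trained for $T$ steps on batches of size $B$. Fix one layer whose initial weight matrix is Gaussian and independent of the data and of the other layers, and rescale it to be $X$. Depth, activation, loss, data and learning rates are arbitrary. In particular, both $\mu$P and NTK scaling are allowed.

\begin{resultbox}{Lemma 2: Training Is a Causal Scheme}
SGD, with or without momentum, is a causal scheme of the form \eqref{eq:W} with $S=BT$ and $m=2T$. If the network is linear, one may instead take $S=CT$, for any batch size.
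\end{resultbox}

\begin{proof}
Put the data and all other initial weights in the seed. Inductively, the accumulated update is known from the transcript, so a product with the current weights costs one product with $X$. Each step uses one round of $B$ forward passes and one round of $B$ backward passes. The gradient is a combination of outer products of these queries, and so is the momentum.

In a linear network, one round of $C$ backward passes determines the end-to-end map, and hence the output errors on all samples. For each output, sum the inputs weighted by these errors. One round of $C$ forward passes on these sums then gives the gradients of all layers.
\end{proof}

Result 1 therefore applies to nonlinear networks whenever $BT=o(N)$, for any number of classes, and to linear networks whenever $CT=o(N)$. In \cite{lpb} these products are constants.

\paragraph{Other Optimizers} Orthogonalizing the momentum, as in Muon, preserves its row and column spaces, so Lemma 2 is unchanged. Weight decay multiplies $X$ by a known scalar, which can be divided out. The update $\Delta$ of Adam is known from the transcript, but it can leave the span of the queries. One extra round that queries its top $k$ singular vectors reduces this case to Result 1, with $S+k$ spikes and an additional error $s_{k+1}(\Delta)$ in the singular values.

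\subsection{How Fast Can an Outlier Escape?}

Coupling lets a weak update produce an outlier, but only after enough rounds. Let $\sS_m$ be the $m\times m$ matrix with ones on the superdiagonal. On $(0,1]$ the function $h_m(w)=s_{(1)}(I-w\sS_m)^2/w$ decreases strictly from $\infty$ to
\begin{equation}
\theta^\star_m=4\sin^2\frac{\pi}{4m+2}.
\end{equation}
Put $\Lambda_m(\theta)=2$ for $\theta\le\theta_m^\star$. For larger $\theta$, put $\Lambda_m(\theta)=w+1/w$, where $h_m(w)=\theta$.

\begin{resultbox}{Result 2: A Sharp Speed Limit for the BBP Transition}
Let $N_0=N_1$ and $\epsilon\le1/c$. For every causal scheme with $m$ rounds, with probability at least $1-\delta$,
\begin{equation}
s_1(W)\le\Lambda_m(\|W-X\|)+c\epsilon\qquad\text{for all }K.
\end{equation}
Conversely, there is a scheme with $m$ rounds and $S=m$ for which $K=\theta I$ gives $|\max(s_1(W),2)-\Lambda_m(\theta)|\le c\epsilon$ for all $\theta\ge0$, with the same probability.
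\end{resultbox}

The proof is in Appendix \ref{app:speed}. One round gives the classical threshold $\theta^\star_1=1$, two rounds give $(3-\sqrt5)/2$, and $\theta_m^\star\sim\pi^2/(4m^2)$. A larger batch does not lower the threshold as long as $S=o(N)$.

Suppose each SGD step changes $W$ by at most $\eta$ in norm. Then no outlier is visible at resolution $c\epsilon$ while $T\eta\le\theta^\star_{2T}$. The BBP time is thus at least of order $\eta^{-1/3}$, whatever the data and activation. Independent spikes of the same size need time of order $\eta^{-1}$.

\section{Extensive Rank: Beyond the Marchenko--Pastur Bulk}

When $S$ is proportional to $N$ the bulk itself can move, and $m_0,m_1$ must be determined self-consistently. We now allow $W=X+\Delta$ for any update $\Delta$ known from the transcript, which includes Adam. Let $P_1=I-UU^\top$, $P_0=I-VV^\top$ and $\widehat W=W-P_1XP_0$. All three are known from the transcript. Let $n=N_0+N_1$, and write $W^{\rm d}=\left(\begin{smallmatrix}0&W\\W^\top&0\end{smallmatrix}\right)$. Its nonzero eigenvalues are the nonzero numbers $\pm s_k(W)$.

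\begin{resultbox}{Result 3: Spectrum at Extensive Rank}
Consider any causal scheme with $S\le N_0$. For $\im z>0$ the equations
\begin{equation}\label{eq:mde}
\cG=\begin{pmatrix}z-\beta_0P_1&-\widehat W\\-\widehat W^\top&z-\beta_1P_0\end{pmatrix}^{-1},\qquad
\beta_i=\frac1N\Tr[P_i\,\cG_{ii}]
\end{equation}
have a unique solution with $\im\beta_i\le0$. Here $\cG_{ii}$ is the diagonal block of size $N_i$. The function $\frac1n\Tr\cG(z)$ is the Stieltjes transform of a probability measure $\mu$. Given the transcript, each of the following holds with probability at least $1-\delta$:
\begin{align}
d_{\rm Hausdorff}\big(\operatorname{spec}W^{\rm d},\operatorname{supp}\mu\big)
&\le c\,\frac{(\log n)^{3/4}}{N^{1/4}}+c\sqrt{\frac{\log(1/\delta)}N},\label{eq:haus}\\
\Big|\frac1n\Tr(z-W^{\rm d})^{-1}-\frac1n\Tr\cG(z)\Big|
&\le\frac{c\sqrt{\log(2/\delta)}}{N(\im z)^5}\qquad\text{for a given $z$ with }\im z\le1.\label{eq:stiel}
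\end{align}
\end{resultbox}

The second bound determines the bulk density. The first determines its edges, its gaps and the outliers. The proof is in Appendix \ref{app:extensive}.

For SGD, \eqref{eq:mde} reduces to matrices of size $2S$. Put $p_1=1/(z-\beta_0)$ and $p_0=1/(z-\beta_1)$. Let $\Gamma$ be the inverse of $\Pi[A,\sB\sB^\top,\sF^\top\sF]$ with $(s,m_0,m_1)$ replaced by $(z,p_0,p_1)$. Block inversion gives
\begin{equation}
\beta_1=\frac{N_1-S}{N}\,p_1+\frac{p_1^2}{N}\Tr[\sF^\top\sF\,\Gamma_{00}],\qquad
\beta_0=\frac{N_0-S}{N}\,p_0+\frac{p_0^2}{N}\Tr[\sB\sB^\top\Gamma_{11}].
\end{equation}
The trace terms are the feedback of the spikes on the bulk. Dropping them and setting $S/N=0$ gives $p_i=m_i$.

\subsection{More Spikes than Neurons: Noisy Passes}

Once $S\ge N_0$, exact passes can reveal all of $X$. Noisy passes reveal only the directions that are queried strongly or often. Suppose the answers are $\chi=X\phi+\varsigma\zeta$ and $\xi=X^\top g+\varsigma\zeta'$, where $\varsigma>0$ and $\zeta,\zeta'$ are fresh Gaussian vectors with entry variance $1/N$. Stack the queries as columns of $\Phi$ and $G$, and the answers as columns of $Z_\chi$ and $Z_\xi$. Define
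\begin{gather}
D_0=(I+\varsigma^{-2}\Phi\Phi^\top)^{-1},\qquad D_1=(I+\varsigma^{-2}GG^\top)^{-1},\\
\varsigma^2\widehat X+\widehat X\Phi\Phi^\top+GG^\top\widehat X=Z_\chi\Phi^\top+GZ_\xi^\top .\label{eq:ridge}
\end{gather}
Thus $\widehat X$ is the ridge estimate of $X$. With $\widehat W=\widehat X+\Delta$, the \emph{effective rank} is
\begin{equation}
r_{\rm eff}=\Tr(I-D_0)+\Tr(I-D_1)+\|\widehat W\|_F^2 .
\end{equation}

\begin{resultbox}{Result 4: Outliers for Any Number of Noisy Passes}
Let $S$ be arbitrary, and suppose $\rho=\big((r_{\rm eff}+\log(N/\delta))/N\big)^{1/4}\le1/c$. Let $\hat s_k$ be the largest $s\ge s_+$ at which $\Pi[\widehat W,\nu_0D_1,\nu_1D_0](s)$ has at least $k$ nonpositive eigenvalues, and let $\hat s_k=s_+$ if there is none. Given the transcript, with probability at least $1-\delta$,
\begin{equation}
\big|\max(s_k(W),s_+)-\hat s_k\big|\le c\rho\qquad\text{for all }k\le N_0 .
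\end{equation}
\end{resultbox}

Appendix \ref{app:noise} proves this, together with the bound $\E\|\widehat X\|_F^2\le c\,\E[\Tr(I-D_0)+\Tr(I-D_1)]$. For example, suppose that the $k$th eigenvalues of $\Phi\Phi^\top$ and $GG^\top$ are at most $Sk^{-a}$ with $a>1$, and that $\|\Delta\|_F^2=o(N)$. Then both traces are at most of order $(S/\varsigma^2)^{1/a}$. The law then holds for $S=o(\varsigma^2N^a)$, which can far exceed the width.

\section{Discussion}

The outliers of a trained Gaussian matrix are set by its update, dressed by a nilpotent response matrix. This statement needs neither a mean field limit nor a fixed number of spikes, and it holds until $S$ is comparable to the width. From there on, two scalars carry the feedback of the spikes on the bulk. With noisy passes, what matters is the effective rank of the features rather than their number.

\paragraph{Limitations} Our formulas take the overlaps of the run as input. They can be measured or supplied by a first-level theory, but we do not prove that a first-level DMFT stays accurate for growing $S$. Gaussian initialization cannot simply be dropped at this generality, since one exact query reveals a whole matrix of random signs. Result 3 does not count multiplicities, and we do not claim that the rates in Results 3 and 4 are optimal. Result 2 is sharp over all causal schemes, but SGD need not attain it. Noiseless training with $S\gg N$ is not covered. We report no experiments.

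\appendix

\section{Classical Examples: Additive and Multiplicative Spikes}\label{app:classical}

\paragraph{Additive Spike} For $W=X+\theta uv^\top$ with fixed unit vectors, one round suffices and $\cN=0$. For $\theta>1$, Result 1 gives $w_1=1/\theta$ and $\hat s_1^2=(\nu_0+\theta^2)(\nu_1+\theta^2)/\theta^2$. This is the formula of \cite{bgn}.

\paragraph{Multiplicative Spike} The matrix $W=X+\theta(Xv)v^\top$ takes two rounds, with $u=Xv/\|Xv\|$. Here $L=0$, $M\approx\sqrt{\nu_1}$ and $K=\theta M$. With $\ell=(1+\theta)^2$, the equation $\det\Pi=0$ reads $1+d\nu_1(1-\ell)=0$. Hence $s^2=\nu_1\ell+\nu_0\ell/(\ell-1)$, provided $|\ell-1|>\alpha^{-1/2}$. These are the upper and lower outliers of the spiked covariance model \cite{bs}.

\section{Conditioning on the Passes: Proof of Lemma 1}\label{app:cond}

We use the following estimate \cite{ds}. For a $p\times q$ standard Gaussian matrix with $p\ge q$, with probability at least $1-2e^{-t^2/2}$,
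\begin{equation}\label{eq:ds}
\text{all singular values lie in }[\sqrt p-\sqrt q-t,\ \sqrt p+\sqrt q+t].
\end{equation}
Its expected norm is at most $\sqrt p+\sqrt q$. By Jensen's inequality, setting a fixed set of entries to zero does not increase the expected norm. Together with Gaussian concentration, this shows that an $S\times S$ matrix with independent centered Gaussian entries of variance at most $1/N$ has norm $O(\epsilon)$, except with probability $\delta/10$.

\paragraph{The Unexplored Block} The original answers are determined by the vectors $Xv_j$ and $X^\top u_i$, so we may assume that the scheme queries $v_j$ and $u_i$. Let $P_1^r$ and $P_0^r$ project onto the orthogonal complements of the queries made in rounds $1,\dots,r$. The transcript after round $r$ determines $X-P_1^rXP_0^r$. We claim that, given this transcript, $P_1^rXP_0^r$ has the law of $P_1^r\widetilde XP_0^r$, where $\widetilde X$ is an independent copy of $X$.

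This is clear for $r=0$. Given the past, the next queries are fixed orthonormal vectors in the ranges of $P_1^r$ and $P_0^r$. Extend them to bases of these ranges. In these bases the unexplored block has i.i.d.\ entries, and the new answers reveal exactly its first few rows and columns. The remaining entries are independent of those, which proves the claim for $r+1$. Taking $r=m$ gives \eqref{eq:blocks}.

The same argument shows that the same-round entries $u_i^\top Xv_j$ are i.i.d.\ Gaussian given the past. Hence $\|E\|=O(\epsilon)$.

\paragraph{The Gram Matrices} For $v_j$ in round $r$, put $z_j=P_1^{r-1}Xv_j$. Given the past, the vectors $z_j$ of that round are independent centered Gaussians with covariance $P_1^{r-1}/N$. Let $\tilde z_j=z_j+\sum_i\gamma_{ij}u_i$, where the sum runs over the $u_i$ from rounds before $r$ and the $\gamma_{ij}$ are fresh Gaussians of variance $1/N$. Given the past, the $\tilde z_j$ of that round are independent with covariance $I/N$. So $\widetilde Z=[\tilde z_j]$ is an $N_1\times S$ matrix with i.i.d.\ Gaussian entries.

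By \eqref{eq:ds}, $\widetilde Z^\top\widetilde Z=\nu_1I+O(\epsilon)$. The matrix $Z=[z_j]$ satisfies $\|Z-\widetilde Z\|=\|(\gamma_{ij})\|=O(\epsilon)$, and therefore $Z^\top Z=\nu_1I+O(\epsilon)$. By construction, the coordinates of $Z$ along $U$ are $M+E$ and its remaining coordinates are $\sF$. Thus
\[
(M+E)^\top(M+E)+\sF^\top\sF=\nu_1I+O(\epsilon).
\]
This gives $\|M\|=O(1)$, and then the last term of \eqref{eq:gram}. The same argument for $X^\top$ gives the middle term. \qed

\section{Reduction to a Block Jacobi Operator}\label{app:jacobi}

Given the blocks $A,\sB,\sF$, define a block tridiagonal operator on $\ell^2(\{0,1,\dots\};\R^S)$ by
\begin{equation}
\bW=\begin{pmatrix}
A&(\sB\sB^\top)^{1/2}&&\\
(\sF^\top\sF)^{1/2}&0&\sqrt{\nu_0}\,I&\\
&\sqrt{\nu_1}\,I&0&\ddots\\
&&\ddots&\ddots
\end{pmatrix}.
\end{equation}
We call the copies of $\R^S$ \emph{levels}. The part of $\bW$ on levels $j\ge1$ is $\bY=\sqrt{\nu_1}\,\sS+\sqrt{\nu_0}\,\sS^\top$, where $\sS$ is the isometric shift from each level to the next. Hence $s_-\|v\|\le\|\bY v\|\le s_+\|v\|$. For any bounded operator $O$ we use the min--max definitions
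\[
s_k(O)=\sup_{\dim\mathcal V=k}\ \min_{v\in\mathcal V,\,\|v\|=1}\|Ov\|,\qquad
s_{(k)}(O)=\inf_{\dim\mathcal V=k}\ \max_{v\in\mathcal V,\,\|v\|=1}\|Ov\|.
\]

\begin{proposition}\label{prop:jacobi}
Let $W$ have the block form \eqref{eq:blocks}, with $\sB,\sF$ fixed and $Y$ having i.i.d.\ Gaussian entries of variance $1/N$. Let $\epsilon\le1/c$. With probability at least $1-\delta$, for all $A$ and all $k\le N_0$,
\[
\max(s_k(W),s_+)=\max(s_k(\bW),s_+)+O(\epsilon),\qquad
\min(s_{(k)}(W),s_-)=\min(s_{(k)}(\bW),s_-)+O(\epsilon).
\]
\end{proposition}

\paragraph{Block Tridiagonalization} Start from $(\sB_0,\sF_0,Y_0)=(\sB,\sF,Y)$. At step $j$, rotate the row and column spaces of $Y_j$ so that $\sB_j$ becomes $(\sB_j\sB_j^\top)^{1/2}$ followed by zero columns, and $\sF_j$ becomes $(\sF_j^\top\sF_j)^{1/2}$ followed by zero rows. These rotations are independent of $Y_j$, so the rotated $Y_j$ is again Gaussian. Split it into independent blocks
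\[
\begin{pmatrix}A_{j+1}&\sB_{j+1}\\ \sF_{j+1}&Y_{j+1}\end{pmatrix},\qquad A_{j+1}\in\R^{S\times S}.
\]
Perform $J=\lceil1/\epsilon\rceil$ steps. This is possible because $(J+1)S/N\le3\epsilon$. The matrix $W$ is now block tridiagonal, with levels $0,\dots,J$ of dimension $S$ and one last level containing the remaining coordinates.

For $j\ge1$, the block $\sF_j$ has $N_1-(j+1)S$ rows and $\sB_j$ has $N_0-(j+1)S$ columns. We apply \eqref{eq:ds} with a union bound over $O(J)=O(\sqrt N)$ matrices. With probability at least $1-\delta$, for all $1\le j\le J$,
\[
\|A_j\|=O(\epsilon),\quad(\sB_j\sB_j^\top)^{1/2}=\sqrt{\nu_0}\,I+O(\epsilon),\quad(\sF_j^\top\sF_j)^{1/2}=\sqrt{\nu_1}\,I+O(\epsilon),
\]
and all singular values of $Y$ lie in $[s_--O(\epsilon),s_++O(\epsilon)]$. This event does not involve $A$. A block tridiagonal operator has norm at most three times that of its largest block. Hence $W$ and $\bW$ agree up to $O(\epsilon)$ on vectors supported on levels $j\le J-2$.

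\paragraph{Localization} Let $\vartheta_j=0$ for $j\le1$, let $\vartheta_j=\pi/2$ for $j\ge J-1$, and interpolate linearly in between. Let $\mathsf a$ and $\mathsf b$ multiply level $j$ by $\cos\vartheta_j$ and $\sin\vartheta_j$. Then $\iota v=(\mathsf av,\mathsf bv)$ is an isometry. The commutators of $\mathsf a,\mathsf b$ with $W$ or $\bW$ involve only the blocks between levels $j$ and $j+1$ for $1\le j\le J-2$. These blocks are bounded, so the commutators have norm $O(1/J)=O(\epsilon)$, however large $A,\sB,\sF$ are.

The vector $\mathsf av$ is supported on levels $j\le J-2$. The vector $\mathsf bv$ is supported on levels $j\ge2$, where $W$ acts as $Y$ and $\bW$ acts as $\bY$. For unit vectors $v$ in the respective domains we conclude that
\[
\|Wv\|=\|\iota Wv\|=\|(\bW\oplus Y)\iota v\|+O(\epsilon),\qquad
\|\bW v\|=\|\iota\bW v\|=\|(W\oplus\bY)\iota v\|+O(\epsilon).
\]
Since $\iota$ preserves dimensions, the first identity gives
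\begin{align*}
s_k(W)&\le s_k(\bW\oplus Y)+O(\epsilon)\le\max(s_k(\bW),s_+)+O(\epsilon),\\
s_{(k)}(W)&\ge s_{(k)}(\bW\oplus Y)-O(\epsilon)\ge\min(s_{(k)}(\bW),s_-)-O(\epsilon).
\end{align*}
The second identity gives the same inequalities with $W$ and $\bW$ exchanged. This proves Proposition \ref{prop:jacobi}. \qed

\section{The Outlier Equation: Proof of Result 1}\label{app:roots}

We work on the events of Lemma 1 and Proposition \ref{prop:jacobi}, each applied with $\delta/2$. Neither event involves $K$. Let $\Pi_*=\Pi[A,\sB\sB^\top,\sF^\top\sF]$. By \eqref{eq:gram}, the three arguments of $\Pi$ and of $\Pi_*$ differ by $O(\epsilon)$.

\paragraph{Eliminating the Chain} Since $\nu_0\nu_1=1$,
\[
\bY^\top\bY=\nu_1I+\nu_0\sS\sS^\top+\sS^2+(\sS^\top)^2 .
\]
On the odd levels this is a half-line Jacobi matrix with off-diagonal entries $1$ and diagonal entries $\nu_0+\nu_1$, except for a first entry $\nu_1$. At $s^2$, the corner resolvent of the homogeneous half-line is $d$. The level-one block of $(s^2-\bY^\top\bY)^{-1}$ is therefore
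\[
\frac{1}{s^2-\nu_1-d}=\frac{d}{1+\nu_0d}=\frac{m_0}{s}.
\]
In the same way $\bY\bY^\top$ gives $m_1/s$. The level-one block of $\bY(s^2-\bY^\top\bY)^{-1}$ vanishes, because $\bY$ changes the parity of the level. So the level-one block of $(s-\bY^{\rm d})^{-1}$ is $\diag(m_1I,m_0I)$. It follows that $\Pi_*(s)$ is the Schur complement of $s-\bW^{\rm d}$ onto level zero, for every $s>0$ outside the bulk.

\paragraph{Above the Bulk} For $s>s_+$ the operator $s-\bY^{\rm d}$ is positive definite. The number of singular values of $\bW$ above $s$ is therefore the number of negative eigenvalues of $\Pi_*(s)$. In particular there are at most $2S$, which settles $k>2S$.

For $k\le2S$, let $\pi_k(s)$ be the $k$th smallest eigenvalue of $\Pi_*(s)$ and let $t_k=\max(s_k(\bW),s_+)$. On $[s_+,\infty)$ the functions $m_i$ are positive, bounded and decreasing, so $\pi_k(s)-s$ is nondecreasing. By continuity $\pi_k(t_k)\ge0$, with equality if $t_k>s_+$. Hence
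\begin{equation}\label{eq:slope}
\pi_k(s)\ge s-t_k\quad(s\ge t_k),\qquad\pi_k(s)\le s-t_k\quad(s_+\le s<t_k).
\end{equation}
Also $\|\Pi(s)-\Pi_*(s)\|=O(\epsilon)$, uniformly for $s\ge s_+$. The $k$th smallest eigenvalue of $\Pi(s)$ is thus positive for $s>t_k+O(\epsilon)$ and negative for $s_+\le s<t_k-O(\epsilon)$. The largest $s$ at which it is nonpositive, taken to be $s_+$ if there is none, is within $O(\epsilon)$ of $t_k$.

It remains to identify this point. Put $w=\sqrt d$ and $\mathsf m=\diag(m_1I,m_0I)$. The definitions give $m_0m_1=w^2$, $s-\nu_0m_0=1/m_1$ and $s-\nu_1m_1=1/m_0$. Therefore
\begin{equation}\label{eq:factor}
\mathsf m^{1/2}\,\Pi(s)\,\mathsf m^{1/2}
=\begin{pmatrix}I+w^2LL^\top&-w(K+L+M)\\-w(K+L+M)^\top&I+w^2M^\top M\end{pmatrix}
=(I-w\cN)(I-w\cN)^\top-w\cK .
\end{equation}
As $\cN$ is nilpotent, $\Pi(s)$ is congruent to $I-w\cT(w)$. Its $k$th smallest eigenvalue is nonpositive exactly when $w\theta_k(w)\ge1$. Since $s$ decreases as $w$ increases, the point in question is $\hat s_k$. Proposition \ref{prop:jacobi} now gives \eqref{eq:main}.

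If $\theta_k(1)>1$, then $w_k<1$ by continuity. If $\theta_k(1)\le1$, then $\pi_k(s_+)\ge-O(\epsilon)$, and \eqref{eq:slope} gives $t_k\le s_++O(\epsilon)$. This proves (a).

\paragraph{Below the Bulk} Let $\lambda=s^2\in(0,s_-^2)$. Here $d\in(-1,0)$ decreases with $\lambda$. Hence $a=-m_0/s=-d/(1+\nu_0d)$ is positive, increasing and at most $1/(1-\nu_0)$, while $b=sm_1=1+\nu_0d$ lies in $(0,1)$ and decreases. Multiply \eqref{eq:pencil} on both sides by $\diag(s^{-1/2}I,s^{1/2}I)$. Its first block becomes $I+a\Sigma_1$, which is positive definite for both $\Pi$ and $\Pi_*$ when $\epsilon$ is small. Eliminating this block leaves $\lambda-H(\lambda)$, where
\[
H(\lambda)=b\,\Sigma_0+A^\top(I+a\Sigma_1)^{-1}A .
\]
So the number of positive eigenvalues of \eqref{eq:pencil} is $S$ plus that of $\lambda-H(\lambda)$. Write $H$ and $H_*$ for the versions belonging to $\Pi$ and $\Pi_*$. Then $H_*$ is positive semidefinite and nonincreasing in $\lambda$.

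Performing the eliminations in the other order shows that $\lambda-H_*$ is the Schur complement of $\lambda-\bW^\top\bW$ onto level zero. The latter operator is negative definite on levels $j\ge1$, since $\|\bY v\|\ge s_-\|v\|$. The number of singular values of $\bW$ below $s$ is therefore the number of eigenvalues of $H_*(\lambda)$ below $\lambda$. This settles $k>S$. For $k\le S$, let $\tau_k=\min(s_{(k)}(\bW),s_-)^2$. By monotonicity, the $k$th smallest eigenvalue of $H_*(\lambda)$ is at most $\tau_k$ for $\lambda>\tau_k$ and at least $\tau_k$ for $\lambda<\tau_k$.

Now use $\|x+y\|^2\le(1+\epsilon)\|x\|^2+(1+1/\epsilon)\|y\|^2$ to compare the two versions of $A$, and $I+a\sB\sB^\top\succeq I$ to compare the two inverses. This gives
\[
H\preceq(1+c\epsilon)H_*+c\epsilon I,\qquad H_*\preceq(1+c\epsilon)H+c\epsilon I .
\]
Since $\tau_k\le s_-^2$, the $k$th smallest eigenvalue of $H(\lambda)$ is below $\lambda$ for $\lambda>\tau_k+O(\epsilon)$ and above $\lambda$ for $\lambda<\tau_k-O(\epsilon)$. Thus $\check s_k^{\,2}=\tau_k+O(\epsilon)$, and Proposition \ref{prop:jacobi} gives (b).

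\paragraph{Stability} We used only that $\cN$ is nilpotent and that the arguments of $\Pi$ and $\Pi_*$ are close. Since $\|L\|,\|M\|=O(1)$, an error $\epsilon'$ in $K,L,M$ changes those arguments by $O(\epsilon')$. This proves (c). \qed

\section{Recovering the DMFT Determinant}\label{app:dmft}

In the notation of \cite{lpb}, rescale so that $\sigma^2=\nu_1$, and hence $\sigma^2/\alpha=\nu_0$. Let $G$ and $\Phi$ have columns $g(t)/\sqrt{N_1}$ and $\phi(t)/\sqrt{N_0}$. Then $W=X+G\Phi^\top$. Fix $S$ and suppose that the overlaps converge to the values given by the causal first-level DMFT of \cite[Lemma 1]{lpb}, with $C^g$ and $C^\phi$ invertible. By Stein's lemma these values are
\[
G^\top G\to C^g,\qquad\Phi^\top\Phi\to C^\phi,\qquad
G^\top X\Phi\to\nu_0\,C^g(R^\phi)^\top+\nu_1\,R^gC^\phi .
\]
Let $C^g=T_g^\top T_g$ and $C^\phi=T_\phi^\top T_\phi$ be the Cholesky factorizations, with upper triangular factors. Then $K\to T_gT_\phi^\top$ and
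\[
U^\top XV\to\nu_0\,T_g(R^\phi)^\top T_\phi^{-1}+\nu_1\,T_g^{-\top}R^gT_\phi^\top .
\]
By causality the first term is supported on the entries of $L$ and the second on those of $M$. Define
\[
\cR=\begin{pmatrix}0&\nu_0(R^\phi)^\top\\ \nu_1(R^g)^\top&0\end{pmatrix},\quad
\mathcal J=\begin{pmatrix}0&I\\I&0\end{pmatrix},\quad
\mathsf T=\diag(T_g,T_\phi),\quad\mathcal C=\mathsf T^\top\mathsf T .
\]
In the limit, $\cN=\mathsf T\cR\mathsf T^{-1}$ and $\cK=\mathsf T\mathcal J\mathsf T^\top$. So $\cT(w)$ has the same eigenvalues as
\begin{equation}\label{eq:dmft}
(I-w\cR)^{-1}\mathcal J(I-w\cR)^{-\top}\mathcal C .
\end{equation}

Now let $(c_0,\rho_0,c_1,\rho_1)$ be a null vector of the $4S\times4S$ matrix of \cite[Result 1]{lpb} at $z=s^2$. The Stieltjes transform used there is $m_0/s$. Put
\[
x=(c_1,c_0),\qquad y=(c_0+\nu_0\rho_0,\ c_1+\nu_1\rho_1),\qquad
\Omega=\diag\big((sm_1)^{-1}I,\ (s/m_0)I\big).
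\]
The first and third block rows say that $(\Omega-\cR^\top)x=\mathcal Cy$. The second and fourth say that $(I-\cR\Omega^{-1})y=\mathcal Jx$. Multiplying a block off-diagonal matrix on both sides by $\Omega^{-1/2}$ scales it by $w=\sqrt{m_0m_1}$. Eliminating $x$ therefore shows that a nonzero null vector exists exactly when $1/w$ is an eigenvalue of \eqref{eq:dmft}. This is the condition $\det(I-w\cT(w))=0$. Below the bulk, the same algebra and \eqref{eq:factor} hold with imaginary $w$.

\section{The Speed Limit: Proof of Result 2}\label{app:speed}

\paragraph{The Function $h_m$} By definition, $h_m(w)$ is the smallest eigenvalue of $w^{-1}I+w\sS_m\sS_m^\top-\sS_m-\sS_m^\top$. The derivative of this matrix in $w$ is negative definite for $w<1$, so $h_m$ decreases strictly. At $w=1$ the matrix is tridiagonal, with diagonal $(2,\dots,2,1)$ and off-diagonal entries $-1$. It has the positive eigenvector $x_j=\sin\frac{j\pi}{2m+1}$. By the Perron--Frobenius theorem, the corresponding eigenvalue $\theta_m^\star$ is the smallest.

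\paragraph{Upper Bound} For square matrices, \eqref{eq:gram} gives $\|\cN\|\le1+O(\epsilon)$. By Result 1(c) we may rescale $\cN$ to be a contraction. Following \cite{hh}, let $D=(I-\cN^\top\cN)^{1/2}$ and
\[
\iota x=(Dx,\,D\cN x,\,\dots,\,D\cN^{m-1}x).
\]
Since $\cN^m=0$, the sum $\sum_j(\|\cN^jx\|^2-\|\cN^{j+1}x\|^2)$ telescopes to $\|x\|^2$. So $\iota$ is an isometry, and it satisfies $\iota\cN=(\sS_m\otimes I)\iota$. Therefore $\|(I-w\cN)x\|^2\ge w\,h_m(w)\|x\|^2$, and \eqref{eq:dressed} gives
\[
w\,\theta_1(w)\le\|K\|/h_m(w).
\]
Thus $w\theta_1(w)\ge1$ forces $h_m(w)\le\|K\|$. For square matrices $\hat s_1=w_1+1/w_1$, so $\hat s_1\le\Lambda_m(\|K\|)$. Finally, $\|K\|=\|W-X\|$.

\paragraph{Attainment} Query fixed unit vectors $u_1,v_1$ in the first round. In round $r+1$, query $g=Xv_r$ and $\phi=X^\top u_r$. Then $X^\top u_i$ lies in the span of $v_1,\dots,v_{i+1}$. So $L$ is supported on the superdiagonal, where it is nonnegative, and the first $m-1$ rows of $\sB$ vanish. By \eqref{eq:gram}, $L=\sS_m+O(\epsilon)$. Symmetrically, $M^\top=\sS_m+O(\epsilon)$.

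By Result 1(c) we may take $L=M^\top=\sS_m$. For $K=\theta I$, the matrix $\cT(w)$ acts on vectors $(x,x)$ as $\theta(I-w\sS_m)^{-1}(I-w\sS_m)^{-\top}$. Hence $w\theta_1(w)=\theta/h_m(w)$ and $\hat s_1=\Lambda_m(\theta)$. \qed

\section{Extensive Rank: Proof of Result 3}\label{app:extensive}

\paragraph{Known Results} Let $H=H_0+\sum_i\gamma_iH_i$ be an $n\times n$ self-adjoint matrix, with independent standard Gaussians $\gamma_i$. Its free model is $H_{\rm free}=H_0\otimes1+\sum_iH_i\otimes\mathsf s_i$, where the $\mathsf s_i$ are free semicirculars with faithful trace $\tau$. Put
\[
\cG_{\rm free}(Z)=(\mathrm{id}\otimes\tau)(Z\otimes1-H_{\rm free})^{-1},\qquad
\mathcal S(\cG)=\sum_iH_i\cG H_i,\qquad\sigma^2=\|\mathcal S(I)\|,
\]
and let $v^2$ be the norm of the covariance matrix of the entries of $H$. We use three facts.
\begin{enumerate}
\item With probability at least $1-e^{-t^2}$, the Hausdorff distance between the spectra of $H$ and $H_{\rm free}$ is at most a universal constant times $\sqrt{v\sigma}(\log n)^{3/4}+vt$ \cite{bcsv}.
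\item For $\im z>0$, $\|\E(z-H)^{-1}-\cG_{\rm free}(z)\|\le v^2\sigma^2/(\im z)^5$ \cite{bbv}.
\item For $\im Z\succ0$, $\cG_{\rm free}(Z)$ is the unique solution of $\cG=(Z-H_0-\mathcal S(\cG))^{-1}$ with $\im\cG\prec0$ \cite{hrs}.
\end{enumerate}

\paragraph{The Conditional Model} By Appendix \ref{app:cond}, given the transcript, $W$ has the law of $\widehat W+P_1\widetilde XP_0$. So $H=W^{\rm d}$ is Gaussian, with $\sigma^2\le\nu_1$ and $v^2\le2/N$. Its covariance map is $\mathcal S_{\R}=\mathcal S_{\mathbb C}+\mathcal E$, where
\[
\mathcal S_{\mathbb C}(\cG)=\frac1N\begin{pmatrix}\Tr[P_0\cG_{00}]\,P_1&0\\0&\Tr[P_1\cG_{11}]\,P_0\end{pmatrix},\qquad
\mathcal E(\cG)=\frac1N\begin{pmatrix}0&P_1\cG_{01}^\top P_0\\P_0\cG_{10}^\top P_1&0\end{pmatrix}.
\]
The map $\mathcal S_{\mathbb C}$ is the covariance map of the same model with complex Gaussian $\widetilde X$. Let $H_{\R},H_{\mathbb C}$ be the two free models and $\cG_{\R},\cG_{\mathbb C}$ their transforms. By fact 3, $\cG_{\mathbb C}(z)$ is the unique solution of \eqref{eq:mde}. The measure $\mu$ is the spectral distribution of $H_{\mathbb C}$, and its support is the spectrum of $H_{\mathbb C}$.

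\paragraph{Removing the Transposed Term} We have $\|\mathcal E(\cG)\|\le\|\cG\|/N$. For $\im z\ge2N^{-1/2}$ this gives $\|\mathcal E(\cG_{\R}(z))\|\le\frac14\im z$. Fact 3 and the resolvent identity then yield
\begin{equation}\label{eq:transfer}
\cG_{\R}(z)=\cG_{\mathbb C}\big(z-\mathcal E(\cG_{\R}(z))\big),\qquad
\|\cG_{\R}(z)-\cG_{\mathbb C}(z)\|\le\frac{2}{N(\im z)^3}.
\end{equation}

Next let $x\in\R$ be at distance at least $\kappa=16N^{-1/2}$ from the spectrum of $H_{\mathbb C}$. For $|z-x|<\kappa/2$, the map $\cG\mapsto\cG_{\mathbb C}(z-\mathcal E(\cG))$ sends the ball $\|\cG\|\le4/\kappa$ into itself. Its Lipschitz constant is at most $(4/\kappa)^2/N=1/16$. Its fixed point is analytic in $z$ and Hermitian for real $z$. By \eqref{eq:transfer}, the fixed point equals $\cG_{\R}(z)$ when $\im z\ge\kappa/4$, and hence on the whole upper half disc. By Stieltjes inversion, $x$ is not in the spectrum of $H_{\R}$. The argument is symmetric in the two models, so their spectra are within Hausdorff distance $\kappa$. Together with fact 1, this proves \eqref{eq:haus}.

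Finally, $\frac1n\Tr(z-W^{\rm d})^{-1}$ is a Lipschitz function of the standard Gaussian entries, with constant $c/(N(\im z)^2)$. Gaussian concentration, fact 2 and \eqref{eq:transfer} give \eqref{eq:stiel} for $\im z\ge2N^{-1/2}$. For smaller $\im z$ the bound is trivial, since its left side is at most $2/\im z$. \qed

\section{Noisy Passes: Proof of Result 4}\label{app:noise}

\paragraph{The Posterior} Each query is a function of earlier answers, so the likelihood of the transcript is a product of Gaussian densities. Given the transcript, $X$ has density proportional to
\[
\exp\Big[-\frac N2\Big(\|X\|_F^2+\varsigma^{-2}\|X\Phi-Z_\chi\|_F^2+\varsigma^{-2}\|X^\top G-Z_\xi\|_F^2\Big)\Big].
\]
Its mean solves \eqref{eq:ridge}. Let $x_i$ and $y_j$ be the eigenvalues of $GG^\top/\varsigma^2$ and $\Phi\Phi^\top/\varsigma^2$. In the corresponding eigenbases, the entries of $X-\widehat X$ are independent Gaussians of variance $1/(N(1+x_i+y_j))$.

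Let $p_i=x_i/(1+x_i)$ and $q_j=y_j/(1+y_j)$. These are the eigenvalues of $I-D_1$ and $I-D_0$. The law of total variance gives the bound stated after Result 4:
\[
\E\|\widehat X\|_F^2=\frac1N\E\sum_{i,j}\frac{x_i+y_j}{1+x_i+y_j}\le\frac1N\E\sum_{i,j}(p_i+q_j).
\]

\paragraph{A Separable Approximation} We have
\[
0\le\frac1{1+x_i+y_j}-\frac1{(1+x_i)(1+y_j)}\le p_iq_j .
\]
So, conditionally, $W$ has the law of $\widehat W+D_1^{1/2}\widetilde XD_0^{1/2}+\Xi$. Here $\Xi$ is independent of $\widetilde X$ and has independent centered Gaussian entries of variance at most $p_iq_j/N$. By Jensen's inequality and Chevet's inequality \cite{ds},
\[
\E\|\Xi\|\le\E\big\|(I-D_1)^{1/2}\widetilde X(I-D_0)^{1/2}\big\|\le2\sqrt{r_{\rm eff}/N}.
\]
By Gaussian concentration, $\|\Xi\|=O(\rho^2)$ except with probability $\delta/3$.

\paragraph{Truncation} Let $\widehat W'$ keep the singular values of $\widehat W$ that exceed $\rho$. Its rank is at most $r_{\rm eff}/\rho^2$. Let $D_i'$ be $D_i$ with all eigenvalues above $1-\rho$ replaced by one. Then $I-D_i'$ has rank at most $r_{\rm eff}/\rho$. Since $\|\widetilde X\|=O(1)$ by \eqref{eq:ds}, the matrix
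\[
W'=\widehat W'+(D_1')^{1/2}\widetilde X(D_0')^{1/2}
\]
is within $O(\rho)$ of $W$.

Choose orthonormal frames $U,V$ of a common size $S'\le1+2N\rho^2$. Let $U$ contain the column spaces of $\widehat W'$ and $I-D_1'$, and let $V$ contain the row spaces of $\widehat W'$ and $I-D_0'$. In these bases $W'$ has the block form \eqref{eq:blocks}, with $Y$ independent of the other blocks. By \eqref{eq:ds},
\[
A=U^\top\widehat W'V+O(\rho),\qquad
\sB\sB^\top=\nu_0U^\top D_1'U+O(\rho),\qquad
\sF^\top\sF=\nu_1V^\top D_0'V+O(\rho).
\]
Proposition \ref{prop:jacobi} applies to $W'$ with error $O(\rho)$.

For $s\ge s_+$, the matrix $\Pi[\widehat W,\nu_0D_1,\nu_1D_0](s)$ is within $O(\rho)$ of the direct sum of $\Pi_*(s)$ and $\diag(m_1^{-1}I,m_0^{-1}I)$. The second summand is bounded below by a positive constant, so for small $\rho$ it contributes no nonpositive eigenvalue. By \eqref{eq:slope}, $\hat s_k$ is within $O(\rho)$ of $\max(s_k(\bW),s_+)$. Proposition \ref{prop:jacobi} and Weyl's inequality complete the proof. \qed

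\end{document}
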